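# Being polite is not enough: a short proof with two predicates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Toledo, Przybocki and Zohar proved that the disjoint union of a decidable polite theory and a decidable theory can be undecidable, even when both signatures are finite. We give a three-step proof from the definitions. One theory says that every cycle of a directed graph passes through all vertices. The other says that if the size of the domain lies in a fixed undecidable set, then some element lies outside a unary predicate. The same example and one variant give all seven of their limitation theorems over finite signatures.

## 1. Introduction

We work in one-sorted first-order logic with equality. A theory is *decidable* if satisfiability of quantifier-free formulas in its models is decidable. The other standard notions are recalled in Sections 2 and 4.

Ranise, Ringeissen and Zarba [6] claimed that the union of two decidable theories over disjoint signatures is decidable whenever one of them is polite. Jovanović and Barrett [3] found a gap in the proof and repaired it by strengthening the hypothesis. Toledo, Przybocki and Zohar then refuted the original claim. In its full form, their main theorem is the following.

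**Theorem 1** ([8, Corollary 1 and Section 4]). *There are decidable theories $T_1,T_2$ over disjoint finite signatures such that $T_2$ is polite and $T_1\cup T_2$ is undecidable.*

### Earlier proofs

The proof in [8] uses a theory $T_f$ of Toledo, Zohar and Barrett [10]. This theory prescribes the exact number of fixed points of a unary function in each finite model. The number comes from a noncomputable binary sequence $f$ that is balanced on every interval $[1,2^k]$, $k\ge1$. Decidability and politeness of $T_f$ are imported from [10].

For finite signatures, [8] further modifies $f$ so that its values come in equal pairs. It then combines $T_f$ with a theory in which the orbit of a constant covers at least half of every finite model. Deciding that theory involves flattening, Ackermann's reduction and a case analysis on partial orbits. Finally, the sequence is recovered inductively from satisfiability queries to the union. To my knowledge, this is the only published proof of Theorem 1 with finite signatures.

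Przybocki, Toledo and Zohar [5] later characterized the decidable theories that combine with all decidable theories, and those that combine with all decidable polite theories. They use test theories with infinitely many nullary predicates; see also [9]. If infinite signatures are allowed, their method already gives a short counterexample. For an undecidable set $K$, combine the axioms "$P_n$ implies that there are at least two elements", for $n\in K$, with the theory of a one-element domain.

That argument cannot give Theorem 1. Over a finite signature, a theory whose models have bounded finite size has finitely many models up to isomorphism, so it is decidable.

### What is new

The contribution is the example and proof in Section 3. It proves the finite-signature theorem directly and uses no earlier result except the existence of an undecidable set.

| | Proof in [8] | This proof |
|---|---|---|
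| Noncomputable input | a specially constructed balanced, paired sequence | any undecidable set |
| Politeness | lemmas from [10] | add elements outside $P$ |
| Deciding the other theory | flattening, Ackermann's reduction, orbit analysis | delete unnamed vertices |
| Undecidability of the union | inductive sequence of queries | one explicit formula for each $n$ |

Section 4 derives all the limitation theorems of [8], again over finite signatures. The two positive combination theorems of [8] are separate results and are not treated here.

The example also strengthens Theorem 1 in two ways. Both theories can have recursively enumerable axioms, which is impossible for $T_f$. Their signatures, one binary predicate and one unary predicate, are the smallest relational signatures possible (Section 5).

Several ingredients have precedents. Bounding the domain by a quantifier-free formula is used in [1, 8], and cycles of a unary function appear in the examples of [4]. Excluding a domain size according to an undecidable set is done with nullary predicates in [5, 9]. Witnesses padded by trivial equations appear in [3, 7].

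## 2. Definitions

A *theory* $T$ is a set of sentences. An *interpretation* is a nonempty structure together with values for the variables. A *$T$-model of $\varphi$* is an interpretation satisfying $T$ and $\varphi$. Throughout, $\varphi$ is quantifier-free.

- $T$ is *smooth* if, whenever $\varphi$ has a $T$-model of size $\kappa$, it has a $T$-model of every larger size.
- $T$ is *finitely witnessable* if there is a computable map $\mathrm{wit}$ on quantifier-free formulas, called a *witness*, such that:
  - **(W1)** $\varphi$ is $T$-equivalent to $\exists\bar w\,\mathrm{wit}(\varphi)$, where $\bar w$ lists the variables of $\mathrm{wit}(\varphi)$ not in $\varphi$;
  - **(W2)** if $\mathrm{wit}(\varphi)$ has a $T$-model, then it has one in which every element is the value of a variable of $\mathrm{wit}(\varphi)$.
- $T$ is *polite* if it is smooth and finitely witnessable.

The signatures in Sections 3 and 4 contain only predicates of positive arity. Every formula therefore has a variable (read "true" as $x=x$), and the following is immediate.

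> **(∗)** The truth of $\varphi$ depends only on the substructure induced on the values of its variables. Deleting other elements, or adding new ones, does not change it.

## 3. Proof of Theorem 1

Fix an undecidable set $K$ of positive integers. Let $E$ be a binary predicate, viewed as the edge relation of a directed graph, and let $P$ be a unary predicate. For $n\ge1$, the formula

$$
\mathrm{cyc}_n:=\bigwedge_{1\le i<j\le n}x_i\ne x_j\ \wedge\ \bigwedge_{1\le i<n}E(x_i,x_{i+1})\ \wedge\ E(x_n,x_1)
$$

says that $x_1,\dots,x_n$ form a cycle of length $n$. Define $T_1$ over $\{E\}$ and $T_2$ over $\{P\}$ by

$$
\begin{aligned}
T_1&=\{\,(\exists\bar x\ \mathrm{cyc}_n)\to\text{“there are at most }n\text{ elements”}\ :\ n\ge1\,\},\\
T_2&=\{\,\text{“there are exactly }n\text{ elements”}\to\exists y\,\neg P(y)\ :\ n\in K\,\}.
\end{aligned}
$$

**Step 1: $T_1$ is decidable.** Deleting vertices creates no cycle and does not increase the size, so it preserves the axioms. By (∗), a formula with $k$ variables therefore has a $T_1$-model if and only if it has one with at most $k$ vertices. We can try all such graphs and assignments, since only the axioms with $n\le k$ need checking.

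**Step 2: $T_2$ is polite and decidable.** Every structure with an element outside $P$ satisfies $T_2$. So $T_2$ is smooth: to enlarge a model of $\varphi$, add elements outside $P$.

Put $\mathrm{wit}(\varphi):=\varphi\wedge w=w$, with $w$ fresh. Condition (W1) is clear. Given any interpretation satisfying $\varphi$, keep only the values of the variables of $\varphi$, add one new element outside $P$, and assign it to $w$. By (∗), the result is a $T_2$-model of $\mathrm{wit}(\varphi)$, and each of its elements is the value of a variable of $\mathrm{wit}(\varphi)$. This proves (W2).

The same construction shows that $\varphi$ has a $T_2$-model if and only if it is satisfiable at all. By (∗), a finite search decides this.

**Step 3: $T_1\cup T_2$ is undecidable.** Let

$$
\varphi_n:=\mathrm{cyc}_n\wedge P(x_1)\wedge\dots\wedge P(x_n).
$$

An interpretation satisfying $T_1$ and $\varphi_n$ has exactly $n$ elements, all in $P$. If $n\in K$, this contradicts $T_2$. If $n\notin K$, the directed $n$-cycle with every vertex in $P$ satisfies $T_1$, $T_2$ and $\varphi_n$. Hence

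$$
\varphi_n\text{ has a }(T_1\cup T_2)\text{-model}\iff n\notin K. \qquad\blacksquare
$$

**Remark.** If $K$ is the halting set, both sets of axioms are recursively enumerable. The theory $T_f$ has no such axiomatization. It has models of every finite size $n$, all with exactly $f(1)+\dots+f(n)$ fixed points, so enumerating its consequences would compute $f$.

## 4. The other limitation theorems

The *spectrum* of $\varphi$ in $T$ is the set of sizes in $\{1,2,\dots,\aleph_0\}$ of its $T$-models.

- $T$ is *stably infinite* if every $\varphi$ with a $T$-model has an infinite one.
- $T$ has the *finite model property* if every $\varphi$ with a $T$-model has a finite one.
- $T$ has a *computable minimal model function* if the least element of the spectrum can be computed from $\varphi$ whenever the spectrum is nonempty.
- $T$ is *gentle* if an algorithm, given $\varphi$, outputs a finite set of positive integers that is either the spectrum or its complement, and says which.
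- $T$ is *strongly finitely witnessable* if it has a witness such that (W2) also holds with $\mathrm{wit}(\varphi)\wedge\delta$ in place of $\mathrm{wit}(\varphi)$, for every arrangement $\delta$. An *arrangement* is a conjunction specifying exactly which variables in some finite set are equal.

**Theorem 2** ([8, Theorems 5–11 and Section 4]). *For each condition below, there are two decidable theories over disjoint finite signatures, one of which satisfies the condition, whose union is undecidable:*

1. *stable infiniteness;*
2. *gentleness;*
3. *strong finite witnessability;*
4. *smoothness;*
5. *smoothness and the finite model property;*
6. *the finite model property and a computable minimal model function;*
7. *smoothness and a computable minimal model function.*

*Proof.* For conditions 1–6 we use the pair $T_1,T_2$ of Section 3.

*Conditions 1, 4 and 5.* These hold for $T_2$ by Step 2.

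*Conditions 3 and 6.* By Step 1, restricting a $T_1$-model of $\varphi$, or of $\varphi\wedge\delta$, to the values of that formula's variables gives a $T_1$-model of the same formula. So the identity map is a witness as required in condition 3, and $T_1$ has the finite model property. The search in Step 1 finds a smallest model.

*Condition 2.* Suppose $\varphi$ has $k$ variables and a $T_1$-model with more than $k$ vertices. The subgraph induced on the values of the variables is acyclic, because a cycle in it would bound the size of the model by $k$. Adding isolated vertices to this subgraph gives $T_1$-models of $\varphi$ of every size greater than $k$. Thus the spectrum contains all or none of $k+1,k+2,\dots,\aleph_0$. Testing the sizes $1,\dots,k+1$ determines it, so $T_1$ is gentle.

*Condition 7.* Let $T_\infty$ be the theory of infinite sets over the empty signature. It is smooth, and its minimal model function is constantly $\aleph_0$. By (∗), a formula has a $T_\infty$-model exactly when it is satisfiable at all, so $T_\infty$ is decidable.

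Following the halting-time idea of [1, 8], change the bound in $T_1$. Let $T_1'$ consist of the sentences

$$
(\exists\bar x\ \mathrm{cyc}_n)\to\text{“there are at most }t\text{ elements”}
$$

for all $n,t\ge1$ such that the $n$th Turing machine halts on empty input within $t$ steps. Deleting vertices again preserves the axioms. A graph with at most $k$ vertices can violate only axioms with $n,t\le k$, and we can list those. So the search in Step 1 decides $T_1'$.

If machine $n$ halts, every $T_1'$-model of $\mathrm{cyc}_n$ is finite. If it does not halt, the directed $n$-cycle together with infinitely many isolated vertices is a $T_1'$-model of $\mathrm{cyc}_n$. Hence $\mathrm{cyc}_n$ has a $(T_1'\cup T_\infty)$-model exactly when machine $n$ does not halt. ∎

## 5. The signatures cannot be made smaller

This section is not needed for Theorems 1 and 2. It shows that a counterexample over finite relational signatures needs a predicate of arity at least one on the polite side, and one of arity at least two on the other side. Equality is not counted as a predicate.

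**Proposition 3.** *Let $S_1,S_2$ be decidable theories over disjoint finite relational signatures, with $S_2$ polite. Then $S_1\cup S_2$ is decidable if either*

- *(a) all predicates of $S_2$ are nullary, or*
- *(b) all predicates of $S_1$ have arity at most one.*

*Proof.* By Fontaine's lemma [2, Corollary 1], it suffices to decide, given conjunctions of literals $\varphi_1,\varphi_2$, whether the spectrum of $\varphi_1$ in $S_1$ meets that of $\varphi_2$ in $S_2$. Our algorithm may store finitely many facts about the two fixed theories. By Löwenheim–Skolem, any formula with an infinite model has $\aleph_0$ in its spectrum.

(a) Let $v$ be a truth assignment to the predicates that occurs in a model of $S_2$. By politeness, the models with assignment $v$ have exactly the sizes at least $m_v$, for some finite $m_v$. Store the finitely many pairs $(v,m_v)$.

Enumerate the pairs of such a $v$ and an arrangement of the variables of $\varphi_2$ that together make $\varphi_2$ true. If there is none, the spectrum of $\varphi_2$ is empty. Otherwise it is $\{m,m+1,\dots,\aleph_0\}$, where $m$ is the least value of $\max(m_v,c)$ over these pairs and $c$ is the number of classes of the arrangement. The spectra then meet exactly when $\varphi_1$, conjoined with the distinctness of $m$ fresh variables, has an $S_1$-model.

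(b) A finite structure in the signature of $S_1$ is determined up to isomorphism by its nullary truth values and by the vector counting the elements with each combination of unary predicates. One such structure embeds in another exactly when the truth values agree and its vector is coordinatewise no larger.

Call a finite structure *bounded* if it embeds in no infinite model of $S_1$. Finite extensions of bounded structures are bounded. Dickson's lemma says that every subset of $\mathbb N^d$ has finitely many minimal elements. Hence there are bounded structures $B_1,\dots,B_r$ such that a finite structure is bounded exactly when some $B_i$ embeds in it. By compactness, some integer $N$ bounds the size of every model of $S_1$ in which some $B_i$ embeds. Store the $B_i$, and all models of $S_1$ and of $S_2$ of size at most $N$, up to isomorphism.

Let $\varphi_1$ have $k$ variables. It has an infinite $S_1$-model exactly when it holds in some structure of size at most $\max(k,1)$ that is not bounded, and we can test this. If it has an infinite model, then by smoothness the spectra meet exactly when $\varphi_2$ has an $S_2$-model. If it has none, every $S_1$-model of $\varphi_1$ contains a bounded substructure and so has size at most $N$. The stored models then decide whether the spectra meet. ∎
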